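\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vecd}{\mathbf{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The full rotation set of a billiard with one obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conjecture of Blokh, Misiurewicz and Sim\'anyi on the full
rotation set of a billiard on the $m$-dimensional torus. For $m=2$, and in
the square, we prove it for all obstacles of positive curvature, small or
not. For every $m\ge3$ we disprove it: there is an arbitrarily small smooth
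obstacle of positive curvature for which the rotation set is not convex and
rotation vectors of periodic orbits are not dense in it.
\end{abstract}
\maketitle

\section{Introduction}

A typical particle in a periodic Lorentz gas has average velocity zero.
Rotation Theory asks which average velocities occur when no trajectory is
discarded. They form the \emph{rotation set} $R$. The model case is a
transitive subshift of finite type \cite{Z}. There the rotation set is
convex, rotation vectors of periodic orbits are dense in it, and each
interior vector is the rotation vector of an ergodic measure.

Blokh, Misiurewicz and Sim\'anyi \cite{BMS} considered billiards on the
torus $\T^m$ and in the square, with one small convex obstacle. They proved
these three properties for the \emph{admissible} rotation set, a proper
subset of $R$ that comes from trajectories staying away from tangencies.
They conjectured that $R$ itself has the same properties. Alsheekhhussain
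\cite{A} extended their results on the admissible set to several obstacles,
and homotopical versions were studied in \cite{GS,MoS}. To our knowledge the
conjecture has remained open in every dimension. The difficulty is that long
runs of nearly tangent collisions have to be controlled. For planar
billiards with finite horizon this has been done in the study of entropy
\cite{BD,CD}, but a single small obstacle always leaves the horizon infinite.

The answer turns out to depend on the dimension. On $\T^2$ we allow any
finite number of disjoint obstacles of positive curvature, with finite or
infinite horizon. We prove that $R$ is convex, that periodic orbits without
tangencies are dense in it, and that each interior vector is realized, with
bounded deviations, on a compact invariant set (Theorem~\ref{plane}). The
same holds in the square (Corollary~\ref{square}).

For each $m\ge3$ we construct an arbitrarily small $C^\infty$ obstacle of
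positive curvature and a closed half-space that meets $R$ in exactly two
points. These two points are isolated among the rotation vectors of
trajectories, although $R$ is connected (Theorem~\ref{main}). Thus convexity
and density of periodic orbits both fail.

Let us explain where the difference comes from. A particle that would cut
into an obstacle to a small depth $b$ is deflected by an angle of order
$\sqrt b$. This singularity is familiar from impact oscillators \cite{N},
and grazing periodic orbits of planar billiards were used in \cite{CDLZ}.
Take a line that is squeezed by $m$ obstacles in each period. We show that
trajectories which have followed it for a long time leave it along a
one-dimensional family, instead of an $(m-1)$-dimensional one. For $m\ge3$
two such families usually miss each other, and passing from one line to
another takes a time comparable to the time spent near them.

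The planar proof uses the rectangles of Bunimovich, Sinai and Chernov
\cite{BSC2}, Bunimovich's linear bound on complexity \cite{BSC1}, and Kato's
idea of following continua rather than pairs of points \cite{Ka}. The
counterexample uses the rescaling of Marklof and Str\"ombergsson \cite{MS}.
Two questions are not answered here. We do not treat planar obstacles whose
curvature vanishes somewhere, which \cite{BMS} allows. Also, our
counterexamples are degenerate, and we do not know what happens for a generic
obstacle when $m\ge3$.

Section~\ref{sec_prelim} is common to both parts. The plane is treated in
Sections~\ref{sec_planeprelim} and~\ref{sec_plane}, and higher dimensions,
independently, in Sections~\ref{sec_tight} and~\ref{sec_example}.

\section{Preliminary results}\label{sec_prelim}

An \emph{obstacle} is a compact convex set with $C^3$ boundary and positive
definite second fundamental form. The table is $\T^m$ without the interiors
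of finitely many disjoint obstacles, and we usually lift it to $\R^m$. After
identifying incoming and outgoing velocities at the boundary, the billiard is
a continuous flow $\Phi^t$. A tangency is not counted as a reflection, and a
full trajectory without reflections is called a \emph{free line}.

The rotation set $R$ consists of the limits of $\vecd_n/T_n$, where $\vecd_n$
is the displacement along a trajectory piece of length $T_n\to\infty$. It is
compact and connected \cite[Theorem~6.1]{BMS}. The \emph{rotation vector} of
a trajectory is the limit of such ratios over its initial pieces, if it
exists. The letters $c,C$ denote positive constants that may change from line
to line, and $a\asymp b$ means $cb\le a\le Cb$.

The following lemma is a two-trajectory form of the classical fact that
divergent beams stay divergent. We write $\delta$ for the difference between
an unprimed and a primed quantity.

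\begin{lemma}\label{mono}
Let $p_0\dots p_N$ and $p'_0\dots p'_N$ be broken lines, with edge lengths
$\lambda_l,\lambda'_l$ and unit edge vectors $v_l,v'_l$. Assume that for
each $0<l<N$ the vectors $v_l-v_{l-1}$ and $v'_l-v'_{l-1}$ are outer normals
(possibly zero) of one convex body at its boundary points $p_l$ and $p'_l$.
Then
$$\ip{\delta p_N}{\delta v_{N-1}}\ge\ip{\delta p_0}{\delta v_0}
+\frac12\sum_{l=0}^{N-1}(\lambda_l+\lambda'_l)|\delta v_l|^2 .$$
\end{lemma}

\begin{proof}
Along an edge, $\ip{\delta p_{l+1}-\delta p_l}{\delta v_l}
=\frac12(\lambda_l+\lambda'_l)|\delta v_l|^2$. At a vertex, convexity gives
$\ip{\delta p_l}{\delta v_l-\delta v_{l-1}}\ge0$. Add these relations.
\end{proof}

\section{Preliminary results - plane}\label{sec_planeprelim}

Let $m=2$. Let $F$ be the collision map and $M$ its phase space, with the
usual coordinates $(r,\varphi)$. We call a curve in $M$ \emph{increasing} or
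\emph{decreasing} if its slopes lie in a fixed, sufficiently large compact
interval of positive or negative numbers. We use the following facts from
\cite[Chapters 4--6]{CM}, together with their time-reversed versions. They
hold for both finite and infinite horizon.

\begin{enumerate}
\item[(P1)] $F$ preserves a smooth ergodic measure $\mu$. Where $F^n$ is
smooth, it maps increasing curves to increasing curves and stretches them at
least $c\Lambda^n$ times, with $\Lambda>1$.
\item[(P2)] The points with a tangency among their next $n$ collisions form
countably many decreasing arcs. Each of them continues, within this set, to a
decreasing curve ending on $\partial M$.
\item[(P3)] Almost every point has a local stable manifold. These are
disjoint decreasing curves without future tangencies, and they form an
absolutely continuous lamination.
\item[(P4)] (Sinai's fundamental theorem, \cite[Theorem~5.70]{CM}.) Let $z$
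have no future tangency and let $A>0$. On every smooth increasing curve $I$
close enough to $z$, the points whose stable manifolds extend by $A|I|$ in
both directions have positive measure.
\end{enumerate}

Fix $\delta_0$ such that the set $G$ of points whose stable and unstable
manifolds extend by $\delta_0$ in both directions has positive measure.
Surround a density point of $G$ by a quadrilateral $B$ of diameter much
smaller than $\delta_0$, bounded by two stable manifolds (\emph{vertical}
sides) and two unstable manifolds (\emph{horizontal} sides). Choose discs
$U,U'$ about this point, with $\overline U\subset\operatorname{int}U'$,
$\overline{U'}\subset\operatorname{int}B$ and $\mu(U\cap G)>\frac34\mu(U')$.

The billiard on the covering torus $\R^2/(2\Z)^2$ is also ergodic. Call an
arc of a stable manifold \emph{good} if, on this torus, its endpoints visit
each lift of $U\cap G$ and of $U'$ with frequency equal to the normalized
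measure of that lift. By (P3), the stable manifolds in (P4) may be taken to
be good arcs. Good unstable arcs are defined by reversing time.

\begin{lemma}\label{strip}
Let $V$ be a good stable arc and $\hat B$ a lift of $B$, both on
$\R^2/(2\Z)^2$. Every neighborhood of $V$ contains a quadrilateral $\Pi$ with
these properties. The arc $V$ joins the horizontal sides of $\Pi$, and some
$F^n$ maps $\Pi$ diffeomorphically onto the part of $\hat B$ between two
unstable manifolds.
\end{lemma}

\begin{proof}
The iterates of the endpoints $y_1,y_2$ of $V$ approach each other. Hence,
among the times when $F^ny_2$ is in the copy of $U'$ in $\hat B$, each of the
events $F^ny_i\in U\cap G$ has frequency larger than $3/4$. Take a large $n$
for which both occur. The unstable manifolds of $F^ny_1$ and $F^ny_2$ run
across $\hat B$; let $\Pi^*$ be the part between them.

If $\Pi^*$ contained a singular point of $F^{-n}$, then by (P2) an increasing
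singular curve would join its vertical sides. That curve would meet $F^nV$,
which is impossible. So $\Pi=F^{-n}\Pi^*$ is a quadrilateral. By (P1),
increasing curves in $\Pi$ have length $O(\Lambda^{-n})$. Each point of $\Pi$
is joined by such a curve to $V$ or to a horizontal side, so $\Pi$ shrinks to
$V$ as $n$ grows.
\end{proof}

Consider a path in the lifted phase space, and call its points
\emph{members}. It has a \emph{forward crossing} within a time interval if,
for a continuous function $\tau$ with values in that interval, $\Phi^\tau$
carries some subpath onto a path in a lift of $B$ joining the vertical sides.
For a \emph{backward crossing} we require that the horizontal sides be
joined. By continuity of the flow, a path of sufficiently small diameter has
no crossing within a given bounded interval.

Lemma~\ref{strip} will be used as follows. Suppose that a good stable arc
cuts a square $\Delta\subset M$ in two and has its ends outside $\Delta$. Fix
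compact sets on its two sides. Then all paths in $\Delta$ from one set to the
other have a forward crossing within one bounded interval.

Apply Lemma~\ref{strip} also to two disjoint good arcs running across $B$. We
get disjoint vertical strips $\Pi_a,\Pi_b\subset B$, away from the vertical
sides. They are carried without tangencies onto horizontal strips of $B+k_a$
and $B+k_b$, where $k_a\equiv(1,0)$ and $k_b\equiv(0,1)$ modulo $2$. We call
these two passages \emph{links}.

\begin{lemma}\label{apart}
If a path has a forward crossing at times not exceeding $\tau$, then at any
time $T\ge\tau$ two of its members are at least $c(T-\tau)-C$ apart in
$\R^2$. If it has a backward crossing at times not smaller than $\tau\ge0$,
then at time $0$ two of its members are at least $c\tau-C$ apart.
\end{lemma}

\begin{proof}
After a forward crossing, one member repeats the first link forever and
another member repeats the second. They move with positive average speed in
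the non-parallel directions $k_a$ and $k_b$. For a backward crossing, follow
the links backward.
\end{proof}

\begin{lemma}\label{dich}
Let paths $\gamma_n$ converge in the Hausdorff metric to a continuum
$K\subset\operatorname{int}M$ that is not a point. Then infinitely many of
them have a crossing within one bounded interval. If $K$ is an increasing
arc, this is true for forward crossings.
\end{lemma}

\begin{proof}
An increasing arc meets each arc from (P2) at most once, so it contains an
interior point without future tangencies. By (P4), a good stable arc cuts it
near this point. The remark after Lemma~\ref{strip} gives forward crossings.
Likewise, a decreasing arc gives backward crossings.

Suppose next that some $z\in K$ has no tangency in the future or in the past.
Take an increasing and a decreasing segment of small length $\varrho$
centered at $z$, and apply (P4), with a large $A$, to their four halves. We
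get two good stable and two good unstable arcs that enclose $z$ in a region
of diameter $O(\varrho)$. All four cut across a square $\Delta$ centered at
$z$, of side $cA\varrho$, which does not contain $K$. Each point of
$\partial\Delta$ is separated from $z$ by one of the four arcs. For large $n$
the path $\gamma_n$ runs from near $z$ to $\partial\Delta$, so the same remark
applies.

In the remaining case $K$ is covered by countably many compact increasing or
decreasing arcs. By Baire's theorem, one of them contains a nonempty
relatively open subset of $K$. Then subpaths of infinitely many $\gamma_n$
converge to a nondegenerate subarc of it, and we are in the first case.
\end{proof}

A phase point is \emph{clear} if its distance from the obstacles is at least
$c_0$. We take $c_0$ so small that every trajectory has a clear point in
each unit of time. A \emph{source} is either the circle of all unit vectors
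at a clear position, or an increasing curve joining the vertical sides of
$B$. Any two members of a source satisfy $\ip{\delta p}{\delta v}\ge0$. A
\emph{front} is a subarc of a source whose members have been followed, for
times depending continuously on the member, without any tangency. The next
lemma is a version of Bunimovich's bound.

\begin{lemma}\label{complexity}
For every phase point $x$ and every $\ell\ge1$ there is a neighborhood of $x$
such that any front has at most $C\ell$ members that end in this neighborhood
and have a tangency in the next $\ell$ units of time. Here $C$ depends only
on the table.
\end{lemma}

\begin{proof}
The trajectory of $x$ has $k\le C\ell$ tangencies at times in $[-1,\ell+1]$.
Nearby trajectories can be tangent to obstacles only near these $k$ places.
Note that two distinct lines tangent to an obstacle at nearby points cross
near these points.

A nearby trajectory, other than that of $x$, cannot be tangent at two of the
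places. Otherwise we could compare it with the trajectory of $x$ between the
two crossing points, and Lemma~\ref{mono} would fail, since
$\delta p_0=\delta p_N=0$ and $\delta v_0\ne0$. Therefore, apart from the
trajectory of $x$, the nearby trajectories with a tangency form $2k$ arcs,
and the sequence of reflections is constant along each arc.

If two members of a front were in one arc, we could compare them from the
source to the crossing point of their tangent lines. Lemma~\ref{mono} would
make these lines parallel, a contradiction. So $2k+1$ is the required bound.
\end{proof}

For a clear point $x=(q_0,v_0)$ define the cross-section
$$\Sigma(x)=\{(q,v):\ \ip{q-q_0}{v_0}=0,\ |q-q_0|\le2,\ \ip{v}{v_0}\ge1/2\}.$$

\begin{lemma}\label{align}
For every $L\ge1$ there is $N$ with the following property. Let $x$ and
$x'=\Phi^\ell x$ be clear, with $L\le\ell\le L+1$. Let $\gamma$ be a path in
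$\Sigma(x)$ through $x$, with no crossing within $[-N,N]$. Then $\Phi^h$
carries $\gamma$ into $\Sigma(x')$ for a continuous function $h$ with
$h(x)=\ell$ and $|h-\ell|\le1$. A front ending on $\gamma$ has at most $CL$
members with a tangency during this passage, with $C$ independent of $L$.
\end{lemma}

\begin{proof}
Take a sequence of such data with $N\to\infty$. It suffices to prove the
conclusion along a subsequence. After translations we may assume that the
points converge to $x$, the times $\ell$ converge, and the paths converge to
a continuum $K\subset\Sigma(x)$.

Suppose that $K$ is not a point and that the trajectory of some $z\in K$ has
a reflection. Take subpaths running from near $z$ to the boundary of a small
neighborhood of $z$, and follow them to this reflection. A trajectory meets
$\Sigma(x)$ in a countable set, so a subsequence of the resulting paths in
$M$ converges to a continuum that is not a point. This contradicts
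Lemma~\ref{dich}.

Hence either $K=\{x\}$ or $K$ consists of free lines. In the first case, use
continuity of the flow and Lemma~\ref{complexity}. In the second case, recall
that free lines have only finitely many directions, all rational. So $K$ is a
segment across a strip of parallel free lines, of width less than $1$. For
paths close to $K$, all velocities stay close to the direction of the strip
during the time $L+2$. Their members therefore reach $\Sigma(x')$
transversally, at times close to $\ell$. Tangencies occur only near the two
edges of the strip, and we apply Lemma~\ref{complexity} at these edges.
\end{proof}

\section{Rotation set - plane}\label{sec_plane}

To cover the square as well, let $\Psi$ be any Lipschitz map from the
universal covering of the table to some $\R^n$, which changes by a constant
under each deck transformation. Define $R(\Psi)$ like $R$, with increments of
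$\Psi$ in place of displacements. If $\Psi$ is the position in $\R^2$, then
$R(\Psi)=R$.

\begin{proposition}\label{follow}
For every $\eta>0$ and all sufficiently large $T$ the following holds. If $x$
is a member of a source $W$, then some subarc of $W$ is carried by the flow,
without tangencies, onto an increasing curve joining the vertical sides of a
lift of $B$. For each of its members, the time of travel is within $\eta T$
of $T$, and the increment of $\Psi$ is within $\eta T$ of that of $x$ during
$[0,T]$.
\end{proposition}

\begin{proof}
Fix a small $\kappa>0$ and then $L\ge2/\kappa$ with $(\log L)/L$ much smaller
than $\kappa$. Take $N$ from Lemma~\ref{align}. Consider the members of $W$
whose position at time $T$ is within $\kappa T$ of that of $x$, and let $J$
be the component of $x$ in this set.

By Lemma~\ref{dich} and compactness, all subarcs of sources of a given length
have a forward crossing within a bounded time. (For a circle of directions,
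first follow a smaller subarc to an obstacle.) So by Lemma~\ref{apart} the
length of $J$ tends to $0$ as $T\to\infty$, uniformly in $W$ and $x$. In
particular $J\ne W$, and at time $T$ an endpoint of $J$ is at distance
exactly $\kappa T$ from $x$.

Choose times $t_j$ at which $x$ is clear, with $0\le t_0\le1$ and
$L\le t_{j+1}-t_j\le L+1$. The short arc $J$ can be carried into
$\Sigma(\Phi^{t_0}x)$. Apply Lemma~\ref{align} repeatedly, as long as there is
no crossing. At stage $j$ we have a path in $\Sigma(\Phi^{t_j}x)$ whose
members have travelled for times within $j+1$ of $t_j$.

We cannot reach a stage with $t_j>T$. Otherwise, at time $T$ all members
would be within $T/L+O(L)<\kappa T$ of $x$. So at some stage with $t_j\le T$
there is a crossing within $[-N,N]$. Since $J$ is short, $t_j$ is large. The
crossing is not backward, because then by Lemma~\ref{apart} two members of
$J$ would be far apart at time $0$. So it is forward, and Lemma~\ref{apart}
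gives
$$c\,(T-t_j-j-1-N)-C\le2\kappa T.$$
Thus the crossing takes place at times $T+O(\kappa T)$. At stage $j$ the
positions of the members fill a straight segment of length at most $4$ in the
table, so their increments of $\Psi$ differ by $O(1)$. Hence the increments
up to the crossing are within $O(\kappa T)$ of that of $x$ during $[0,T]$.

It remains to remove the tangencies. Each stage cuts each front into at most
$CL$ fronts. By Lemma~\ref{complexity} and compactness, the initial time
$t_0$ and the final time $N$ contribute a factor $C_N$ independent of $T$. So
at most $C_N(CL)^{T/L}$ members have a tangency before the crossing. This is
less than $2^n$ for some $n\le\kappa T$. The crossing subpath contains $2^n$
disjoint subpaths, each carried across $B$ by a sequence of $n$ links. One of
them has no tangency. Following it through its links takes time
$O(\kappa T)$, and gives the required subarc if $\kappa$ is small enough.
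\end{proof}

\begin{lemma}\label{move}
For every $\rho\in R(\Psi)$ and $\eta>0$ there is an arbitrarily large $T$
with the following property. Every increasing curve joining the vertical
sides of $B$ has a subarc in $\Pi_a$ that is carried, without tangencies,
onto a curve of the same kind. The time of travel is within $\eta T$ of $T$,
and the increment of $\Psi$ is within $\eta T$ of $T\rho$.
\end{lemma}

\begin{proof}
Take a long trajectory piece, of length $T$, whose average is close to $\rho$
and whose final point is clear. Apply Proposition~\ref{follow}, with time
reversed, to the circle of directions at its final position. We get a
decreasing curve $V$ joining the horizontal sides of $B$, all of whose points
have averages close to $\rho$ during $[0,T]$.

Now take the given curve and carry its part in $\Pi_a$ across $B$ by the
first link. The image meets $V$. Apply Proposition~\ref{follow} at the point
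of intersection.
\end{proof}

We call the passage given by this lemma a \emph{move} for $\rho$.

\begin{theorem}\label{plane}
For a billiard on $\T^2$ with finitely many disjoint obstacles of positive
curvature, the set $R(\Psi)$ is convex, and rotation vectors of periodic
orbits without tangencies are dense in it. If $u$ is an interior point of
$R(\Psi)$, then there are a constant $C$ and a nonempty compact invariant set
$Y$, without tangencies, such that on each piece of a trajectory from $Y$ of
length $t$ the increment of $\Psi$ is within $C$ of $tu$. In particular, $u$
is the rotation vector of an ergodic measure.
\end{theorem}

\begin{proof}
Moves can be performed one after another in any order. The resulting subarcs
are nested, so every infinite sequence of moves is made by some trajectory.
Using the moves for two vectors with suitable frequencies, we approximate any
point of the segment between them. Since $R(\Psi)$ is closed, it is convex.

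We claim that if only finitely many kinds of moves are used, then the closure
of the trajectory contains no tangency. Let $x_j\in B$ be the starting point
of the $j$-th move and $I_j$ the subarc on which it is made. The point
$x_{j+1}$ lies in $\Pi_a$, away from the vertical sides of $B$. The durations
of the moves are bounded, so by uniform continuity $I_j$ extends by a fixed
length on both sides of $x_j$. Suppose that a limit of points $x_j$ has a
tangency during the limit move. The nearby points with the same first
tangency form a decreasing curve, and this curve meets some $I_j$. This
contradiction proves the claim.

Now repeat one move for $\rho$ forever. The $\omega$-limit set of the
trajectory has no tangencies and has bounded free paths, so by (P1) it is a
hyperbolic set for $F$. All long averages on it are within $O(\eta)$ of
$\rho$. The Anosov closing lemma \cite[Section~6.4]{KH}, applied to a
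recurrent point, gives periodic orbits without tangencies whose rotation
vectors are within $O(\eta)$ of $\rho$.

For the last part we correct the deviations as in \cite{MZ} and
\cite[Lemma~3.5]{BMS}. Call the increment of $\Psi$ minus $u$ times the
elapsed time the \emph{deviation}. Choose finitely many vectors of $R(\Psi)$
whose convex hull has $u$ in its interior, and moves for them with small
$\eta$. Then for each vector $D$ there is a move all of whose deviations $Z$
satisfy $\ip{Z}{D}\le-c|D|$. At each step take for $D$ the accumulated
deviation of some member of the current subarc, and make this move.

By (P1), the earlier images of the current subarc have exponentially
decreasing lengths. Hence the accumulated deviations of its members differ by
a bounded amount. So the deviations $D_j$ of the resulting trajectory satisfy
$|D_{j+1}|^2\le|D_j|^2-2c|D_j|+C$, and they are bounded. Take for $Y$ the
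$\omega$-limit set of this trajectory. Any ergodic measure on $Y$ has
rotation vector $u$.
\end{proof}

\begin{corollary}\label{square}
The conclusions of Theorem~\ref{plane} hold for the rotation around the
obstacle in a square with one obstacle of positive curvature in its interior.
\end{corollary}

\begin{proof}
Unfolding gives a billiard on $\R^2/(2\Z)^2$ with four obstacles. Take for
$\Psi$ the folding map followed by the argument about an interior point of
the obstacle, divided by $2\pi$.
\end{proof}

\section{Tight lines are hard to connect}\label{sec_tight}

From now on $m\ge3$, and there is one obstacle $O$, with $C^\infty$ boundary.
An oriented free line of rational direction is \emph{tight} if it touches
exactly $m$ obstacles in each period, and the outer normals at the contact
points have pairwise negative inner products. These $m$ normals lie in a
space of dimension $m-1$, so they span it and satisfy a linear relation with
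positive coefficients.

In this section we assume that there are two non-parallel tight lines
$L_\pm$, with unit directions $u_\pm$. We also assume that each of them has a
contact point $P_\pm\in\partial O$ that is not a contact point of the other.

Near a lift of $L_\pm$ we use orthonormal coordinates
$(x,z)\in\R^{m-1}\times\R$ in which it is the $z$-axis. Its contact points
$(0,z_l)$, $l\in\Z$, are called \emph{sites}, and $n_l\in\R^{m-1}$ are the
unit normals there. Near site $l$ the obstacle is given by
$$\ip{x}{n_l}\le-f_l(\eta,\xi),$$
where $\eta\in\R^{m-2}$ is the component of $x$ orthogonal to $n_l$ and
$\xi=z-z_l$. The function $f_l$ has a nondegenerate minimum $0$ at the
origin.

Let us perturb $O$ near $P_\pm$. Take a smooth function $\chi$ supported in
the box $|\eta|\le1$, $-4\le\xi\le-1/4$, and equal to $1$ for
$|\eta|\le1/2$, $-3\le\xi\le-1/2$. Add to the function $f$ at $P_\pm$ the sum
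\begin{equation}\label{pert}
\sum_{i\ge i_0}\theta_i^\pm\,i^{-i}\,\eta_1\,\chi(2^i\eta,2^i\xi),
\end{equation}
where $\eta_1$ is the first coordinate of $\eta$, and the $\theta_i^\pm$ are
independent and uniformly distributed in $[0,1]$. The part of the boundary
where $2^i(\eta,\xi)$ lies in the box is \emph{patch} $i$. For large $i_0$ we
get a $C^\infty$ obstacle $O_\theta$, as close to $O$ in $C^3$ as we wish,
with the same tight lines $L_\pm$ and the same tangent planes at their
contact points. The constants in Lemmas~\ref{visit} and~\ref{noconn} do not
depend on $\theta$.

Fix a large $K$ and then a small $\varrho>0$. A trajectory makes \emph{step}
$l$ along a lift of $L_\pm$ if it crosses the hyperplane $z=(z_l+z_{l+1})/2$
upward along a line $x=X_l(z)$ whose \emph{size}
$$s_l=\max(|X_l(z_l)|,|X_l(z_{l+1})|)$$
is at most $\varrho$. A \emph{visit} is a maximal string of consecutive steps
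along one lift; it lasts from its first step to its last. The transition from
step $l-1$ to step $l$ is a \emph{surge} if $s_l>Ks_{l-1}$, a \emph{drop} if
$s_{l-1}>Ks_l$, and \emph{neutral} otherwise. We exclude the trajectories
$L_\pm$ themselves, so all sizes are positive.

\begin{lemma}\label{visit}
Every visit has the following properties, and their time-reversed versions.
\begin{enumerate}
\item[(a)] The line following step $l$ has size at most $C\sqrt{s_l}$.
\item[(b)] After a surge at site $l$, the trajectory reflects at site $l+1$,
at a point with $-\xi\asymp\sqrt{s_l}$ and $|\eta|\le C\xi^2$. The change of
velocity and the size of the next line are both $\asymp\sqrt{s_l}$.
\item[(c)] The transitions consist of some drops, then fewer than $2m$
neutral ones, then some surges.
\end{enumerate}
\end{lemma}

\begin{proof}
At a reflection at site $l$, the vector
$\nu=(n_l+\partial_\eta f_l,\partial_\xi f_l)$ is an outer normal. The
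incoming and outgoing velocities satisfy
\begin{equation}\label{law}
v_l-v_{l-1}=a\nu,\quad a>0,\qquad\ip{v_l+v_{l-1}}{\nu}=0.
\end{equation}
At this point $f_l=-\ip{x}{n_l}=O(s_{l-1})$. So $\xi$ and $a$ are
$O(\sqrt{s_{l-1}})$, which gives (a). With $S=\max(s_{l-1},s_l)$, the last
equation of \eqref{law} gives $\xi=O(S)$, and therefore
\begin{equation}\label{kick}
X_l'-X_{l-1}'=a\,(n_l+O(S)),\qquad X_l(z_l)-X_{l-1}(z_l)=O(S^2).
\end{equation}

At a surge there is a reflection, and \eqref{kick} gives $a\asymp s_l$ and
$$X_l(z_{l+1})=a(z_{l+1}-z_l)n_l+O(s_l/K+s_l^2).$$
Since $\ip{n_l}{n_{l+1}}<0$, we get
$-\ip{X_l(z_{l+1})}{n_{l+1}}\asymp s_l$. So the line enters the next obstacle
at a point where $f_{l+1}\asymp s_l$, $\eta=O(s_l)$ and $\xi<0$. This proves
(b). In particular, a surge is followed only by surges, and a drop is
preceded only by drops.

It remains to exclude $2m$ neutral transitions in a row. Let $l$ be the
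middle step, and let $S\le K^ms_l$ be the largest size among the steps
$l-m,\dots,l+m$. Write the trajectory as a graph $x=X(z)$. For
$l-m<i\le l$ consider the function $\ip{X(z)}{n_i}$ between the sites $i$ and
$i+m$. By \eqref{kick} it is concave there, because all the intermediate
normals have negative inner product with $n_i$. At both ends (the reflection
points, if there are any) it is at least $-CS^2$, because the trajectory does
not enter the obstacles. So between the sites $l$ and $l+1$ all $m$ of these
functions are at least $-CS^2$. The positive relation between the normals now
gives $s_l\le CS^2\le CK^{2m}s_l^2$, which is impossible for small $\varrho$.
\end{proof}

We call the reflections in a visit to which (b) applies \emph{outgoing}, and
their time-reversed counterparts \emph{incoming}. The latter have $\xi>0$.
All other reflections, inside or outside visits, are \emph{stray}. A visit
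contains at most $2m+2$ stray reflections.

The \emph{level} of a step of size $s$ is $\log_2\log_2(1/s)$. The level of
an outgoing or incoming reflection is that of the larger adjacent step. The
\emph{depth} $H$ of a visit is the supremum of the levels of its steps. By
Lemma~\ref{visit}, a visit lasts at most $C(H+1)$. If a deep visit has an
end, then the levels of its outgoing reflections descend from above $H-5$ to
below a fixed constant, each time by an amount between $1/2$ and $2$. The
same holds for incoming reflections in reversed time. A reflection in patch
$i$ is either stray, or outgoing of level $\log_2i+o(1)$.

Put $\tau_i=2^{-i^{5/4}}$. An \emph{$i$-connection} is a trajectory piece of
length at most $i$, with reflection points $p_0,\dots,p_N$ and an index
$1\le j\le\sqrt i$, $j<N$, such that:
\begin{enumerate}
\item[(C1)] $p_0,\dots,p_j$ are outgoing reflections of one visit to $L_\pm$,
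and the step between $p_0$ and $p_1$ has size at most $\tau_i$;
\item[(C2)] $p_j$ is at a copy of $P_\pm$, with $2^{-i}\le-\xi<2^{1-i}$, and
no other $p_l$ lies in a copy of patch $i$ at $P_\pm$;
\item[(C3)] $p_N$ is within $\tau_i$ of a site of $L_+$ or $L_-$.
\end{enumerate}

\begin{lemma}\label{noconn}
For almost every $\theta$ there are no $i$-connections with large $i$.
\end{lemma}

\begin{proof}
Fix $i$, the sign, the index $j$, the sequence of obstacles up to a
translation, and the final site. There are at most $C^i$ such choices. Fix
also all parameters except $\theta_i=\theta_i^\pm$. Suppose that a connection
with these data exists for two values $\theta_i,\theta_i'$. We will show that
they are very close.

Put $h=2^{-i}$ and $\Delta=i^{-i}|\theta_i-\theta'_i|$. Let
$p_l=(x_l,\cdot)$, let $v_l$ be the velocity after $p_l$, and number the
sites by $l$. Set
$$e_l=|\delta v_l|+|\delta x_{l+1}|\ \ (l<j),\qquad e_j=|\delta v_j|,\qquad
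E=h\Delta+\max_{l\le j}e_l .$$
By (C1), $e_0\le C\tau_i$. For $l\le j$ the quantities $x_l$, $\xi_l$, $a_l$
and $v_l-u_\pm$ are $O(h)$. By (C2), the two obstacles agree at the
reflection points with $l\ne j$. At $l=j$ their functions $f$ differ by
$\pm\Delta\eta_1$, and $\eta=O(h^2)$ there.

Let $1\le l\le j$. Subtract the last equations of \eqref{law} for the two
connections. Since $\partial_\xi^2f_l\ge c$, we get
$$|\delta\xi_l|\le C\big(|\delta x_l|+|\delta v_{l-1}|+|\delta v_l|
+h|\delta p_l|+h\Delta\big),$$
and hence $|\delta p_l|\le CE$. The equation of the boundary then gives
\begin{equation}\label{normal}
\ip{\delta x_l}{n_l}=O(hE).
\end{equation}
Let $\pi_l$ be the projection to the $\eta$-coordinates at site $l$. By
\eqref{law}, $\pi_l(v_l-v_{l-1})=a_l\partial_\eta f_l$ and
$a_l=\ip{v_l-v_{l-1}}{n_l}$. Moreover $a_j\asymp h$. Therefore
\begin{equation}\label{lateral}
|\pi_l(\delta v_l-\delta v_{l-1})|\le ChE\ \ (l<j),\qquad
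|\pi_j(\delta v_j-\delta v_{j-1})|\ge ch\Delta-ChE .
\end{equation}

For $l<j$ the flight from $p_l$ has length $\lambda_l\asymp1$, and
$$\delta x_{l+1}=\delta x_l+\lambda_l\,\delta v_l^\perp+O(hE),$$
where $v^\perp$ is the $x$-component of $v$. With \eqref{normal} at site
$l+1$, this bounds $\ip{\delta v_l}{n_{l+1}}$ by $C(e_{l-1}+hE)$. By
\eqref{lateral}, $\pi_l\delta v_l$ has the same bound. Since
$\ip{n_l}{n_{l+1}}\ne0$, these two components determine $\delta v_l^\perp$.
The $z$-component of $\delta v_l$ is $O(h|\delta v_l|)$. Thus
$$e_l\le C(e_{l-1}+hE)\qquad(1\le l<j).$$

To estimate $e_j$, apply Lemma~\ref{mono} to the pieces from $p_j$ to $p_N$.
This is allowed by (C2). Using (C3) we get
$$ce_j^2\le C\tau_i+|\ip{\delta p_j}{\delta v_j}|
\le C\tau_i+C(e_{j-1}+hE)e_j,$$
so $e_j\le C(e_{j-1}+hE+\sqrt{\tau_i})$. By induction,
$\max e_l\le C^j(\sqrt{\tau_i}+hE)$. The second inequality of \eqref{lateral}
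gives a bound of the same form for $h\Delta$, and hence for $E$. Since
$j\le\sqrt i$, we have $C^jh\to0$, and we conclude that
$$|\theta_i-\theta_i'|\le i^i\,2^i\,C^{\sqrt i}\sqrt{\tau_i}.$$

The existence of an $i$-connection is an analytic, hence measurable,
condition on $\theta$. By Fubini's theorem its probability is at most
$C^ii^i\sqrt{\tau_i}$. This is summable, and the Borel--Cantelli lemma
completes the proof.
\end{proof}

\begin{proposition}\label{onevisit}
For almost every $\theta$ and every $\delta>0$ there is $C_\delta$ with the
following property. If a trajectory piece of length $T$ spends time $t$
outside visits, then all its visits but one take together at most
$\delta T+C_\delta(t+1)$ of its time.
\end{proposition}

\begin{proof}
Take $\theta$ as in Lemma~\ref{noconn} and extend the piece to a full
trajectory. Gaps between visits and free paths have lengths bounded below.
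So the number of visits meeting the piece, and the number of stray
reflections in it, are at most $C(t+1)$. For real $k\ge0$ let $M(k)$ be the
number of these visits that have depth at least $k$, decreased by one if it
is positive. The integral of $M$ is the sum of the depths of all the visits
except a deepest one.

Let $k\ge k_0$, with $k_0$ large. Consider two visits that are consecutive
among those of depth at least $3k/2$. The first has an outgoing reflection
$p_j$ at $P_\pm$ with level in $[k,k+2m]$. Define $i$ as in (C2); then
$$k-1\le\log_2i\le k+2m+1.$$
Choose an outgoing reflection $p_0$ of the first visit and an incoming
reflection $p_N$ of the second, both with levels in $[1.4k,1.4k+2]$. Then
(C1) and (C3) hold and $j=O(k)$. The piece from $p_0$ to $p_N$ is not an
$i$-connection, and within the two visits only $p_j$ lies in the patch. Hence
one of the following happens between the two visits:
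\begin{enumerate}
\item[(i)] at least $2^{k-2}$ units of time pass;
\item[(ii)] a stray reflection lies in patch $i$;
\item[(iii)] there is a visit of depth in $[k-2,3k/2)$.
\end{enumerate}

Let $S(k)$ be the number of stray reflections of the piece that lie in
patches with indices in the above range. A reflection lies in at most five
patches, and they are consecutive, so $\int S(k)\,dk\le C(t+1)$. There are
$M(3k/2)$ pairs of visits as above, and case (iii) occurs for at most
$M(k-2)-M(3k/2)$ of them. Thus
\begin{equation}\label{count}
2M(3k/2)\le M(k-2)+S(k)+2^{2-k}T .
\end{equation}
The function $M$ is non-increasing with integer values, so \eqref{count}
shows that it vanishes for large $k$. Integrating \eqref{count} over
$k\ge k_0$ we get
$$\frac43\int_{3k_0/2}^\infty M\le\int_{k_0-2}^\infty M+C(t+1)+C2^{-k_0}T.$$
Since $M\le C(t+1)$, it follows that
$\int_0^\infty M\le Ck_0(t+1)+C2^{-k_0}T$. A visit of depth $H$ lasts at most
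$C(H+1)$, so it remains to take $k_0$ large.
\end{proof}

\section{Rotation set need not be convex}\label{sec_example}

We now build a table in which two tight lines are the fastest ways of moving
in a certain direction. In suitable coordinates the obstacles will be thin
discs, overlapping like roof tiles to form parallel walls. Each wall will be
closed except for isolated pinholes. A dot denotes the standard inner product
in $\R^{m-1}$.

First we choose the disc. Identify $\R^{m-1}$ with the hyperplane of $\R^m$
where the coordinates sum to zero. Let $\mathbf 1=(1,\dots,1)$, and let $b_i$
be the $i$-th basis vector minus $\mathbf 1/m$. The convex hull $\mathcal P$
of the permutations of $(0,1,\dots,m-1)-\frac{m-1}2\mathbf 1$ is the Voronoi
cell of the lattice $\Gamma$ generated by the vectors $mb_i$
\cite[Chapter~21]{CS}. Let $w_i$ be the cyclic shift of this vertex that has
its largest coordinate in place $i$. Consecutive shifts differ by generators
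of $\Gamma$, so the $w_i$ are affinely independent and lie in one coset
$\mathcal W$ of $\Gamma$. Comparing coordinates modulo $m$, we see that
$\mathcal W\cap\mathcal P=\{w_1,\dots,w_m\}$. The other points of
$\mathcal W$ are therefore farther from the origin.

Consider the tuples $\mathbf N=(N_1,\dots,N_m)$ with $\sum N_i=0$, with
$N_i\cdot N_j<0$ for $i\ne j$, and with $N_i$ in the interior of the normal
cone of $\mathcal P$ at $w_i$. They form a relatively open set. It is
nonempty, since we can take $N_i=b_i+sw_i$ with small $s>0$.

Rescale so that $\Gamma$ has covolume $1$, and let $2\alpha$ be a shortest
nonzero vector of $\Gamma$. By the parallelogram law, $\pm\alpha$ are the
only shortest elements of $\alpha+\Gamma$. The linear map
$\mathbf N\mapsto\sum(N_i\cdot\alpha)w_i$ is onto $\R^{m-1}$, and $m-1\ge2$.
So we can choose $\mathbf N$ whose image is not parallel to any $w_i-w_j$,
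and a linear functional $\phi$ that vanishes on this image and makes the
numbers $z_i=-\phi(w_i)$ distinct. Then there is a short segment of tuples
along which
\begin{equation}\label{sign}
\textstyle\sum_i z_i\,N_i\cdot\alpha\quad\text{changes sign.}
\end{equation}

For $\mathbf N$ in this segment, let $g$ be a regularized maximum of the
functions $N_i\cdot(x-w_i)+\kappa|x-w_i|^2$ and of $|x|^2-|w_1|^2-\kappa$,
with $\kappa$ small. It is smooth, has positive definite Hessian, and depends
continuously on $\mathbf N$. It satisfies $g(w_i)=0$ and $\nabla g(w_i)=N_i$,
and it is negative on the rest of $\mathcal P$ and positive on the rest of
$\mathcal W$. Put $D=\{g\le0\}$. The translates of $\operatorname{int}D$ by
$\Gamma$ cover exactly the complement of $\mathcal W$, and each point of
$\mathcal W$ lies in exactly $m$ translates of $D$.

Next we choose the coordinates. Let
$a_r=\operatorname{diag}(r^{-1},\dots,r^{-1},r^{m-1})$. As $r\to0$, the sets
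$a_r\mathrm{SO}(m)\Z^m$ become equidistributed in the space of unimodular
lattices \cite[Theorem~1.2]{EM}. In particular they meet any given nonempty
open set for all small $r$. Let
$$\Lambda_0=\{(x,j):\ j\in\Z,\ x\in\Gamma+j\alpha\}.$$
For each small $\zeta>0$ we thus find $r$ with $\eps=r^m\le\zeta^2$, and
linear coordinates $(x,z)$, with the following two properties. The Euclidean
norm is proportional to
$$\|(x,z)\|=(\eps^2|x|^2+z^2)^{1/2},$$
and $\Z^m=A\Lambda_0$ for a linear map $A$ within $O(\zeta^2)$ of
$(x,z)\mapsto(x,z+\zeta\phi(x))$. We measure time and inner products
$\ip{\cdot}{\cdot}$ in this norm. The \emph{slope} of a line is $dx/dz$, and
$o(1)$ refers to $\zeta\to0$. Our obstacle will be one of the bodies
$$O_t=\{(x,z):\ g(x)+(z/\eps)^2\le t\},$$
with $t$ close to $0$. Their Euclidean diameter is $O(r)$.

Let $\omega$ be the last coordinate of $A^{-1}$. The obstacles lie in the
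\emph{walls} $|\omega-j|\le C\zeta$, $j\in\Z$. The points of
$A(\mathcal W\times\{0\}+\Lambda_0)$ are the \emph{pinholes}; they are all
equivalent modulo $\Z^m$. In coordinates centered at a pinhole, it is
surrounded by $m$ obstacles $B_i$, each within $O(|t|)+o(\zeta)$ of the disc
$(D-w_i)\times\{\zeta z_i\}$. The other obstacles are at a distance bounded
below. The lattice vectors $k_\pm=A(\pm\alpha,1)$ have slopes
$\pm\alpha+O(\zeta)$.

\begin{lemma}\label{lines}
For small $\zeta$ we can choose $\mathbf N$ and $t=o(\zeta)$ so that $O=O_t$
has tight lines $L_\pm$ with directions $k_\pm$. They pass within $O(\zeta)$
of a pinhole and satisfy the assumptions of Section~\ref{sec_tight}.
\end{lemma}

\begin{proof}
Consider the line of direction $k_\pm$ through the point $(y,0)$, with the
pinhole as the origin. Let $G_i(y)$ be the minimum along it of the function
defining $B_i$. Then
$$G_i(y)=N_i\cdot(y\pm\zeta z_i\alpha)+O(|y|^2)+o(\zeta),$$
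and $\nabla G_i$ is close to $N_i$. Let $t_\pm$ be the maximum of
$\min_iG_i$ over a small fixed ball. Since $\sum N_i=0$, it is attained at
some $y=O(\zeta)$, and
$$t_\pm=\pm\frac\zeta m\sum_iz_i\,N_i\cdot\alpha+o(\zeta).$$
Any $m-1$ of the gradients are linearly independent, so all the $G_i$ are
equal at the maximum point. By \eqref{sign} and continuity we can choose
$\mathbf N$ with $t_+=t_-$. Let $t$ be this common value.

The two maximizing lines are then free and touch all the $B_i$. At the
contact with $B_i$ the normal covector is $(N_i+o(1),O(1))$, so the Euclidean
normal has direction close to $(N_i,0)$. Hence the lines are tight. Take $i$
with $N_i\cdot\alpha\ne0$. A covector of this form cannot annihilate both
$k_+$ and $k_-$, so the two contact points with $B_i$ are different. They
serve as $P_\pm$.
\end{proof}

Let $\mathcal O$ be the class of obstacles lying between $O_{t-\zeta^2}$ and
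$O_{t+\zeta^2}$ that have the same tangent planes as $O$ at the $2m$ contact
points. All estimates below are uniform over $\mathcal O$.

For these obstacles, every free line of direction $k_\pm$ is a lift of
$L_\pm$. Indeed, it must pass within $o(1)$ of a pinhole, so it is obtained
from a lift by a horizontal shift $y=o(1)$. The shadows of the $B_i$ along
$k_\pm$ are convex, converge to $D-w_i$, and have this lift on their
boundaries. Hence $N_i\cdot y\ge-o(|y|)$ for all $i$, which forces $y=0$.

Let $e$ be the unit bisector of the unit directions $u_\pm$, and put
$\gamma=\ip{e}{u_\pm}$ and $\beta=\|u_\pm-e\|/\eps=|\alpha|+o(1)$. The slope
of $e$ is $O(\zeta)$. For a trajectory piece of length $T$ and displacement
$\vecd$, define its \emph{energy} and its \emph{cost} by
$$E=\eps^{-2}\int\|v-e\|^2\,dt,\qquad
E-\beta^2T=2\eps^{-2}\big(\gamma T-\ip{e}{\vecd}\big).$$
By the Cauchy--Schwarz inequality, the increments of $x$ and $\omega$ satisfy
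\begin{equation}\label{energy}
|\Delta x|\le\sqrt{ET}+C\zeta T,\qquad
\Delta\omega=T+O\big(\zeta T+\zeta\sqrt{ET}\big).
\end{equation}

\begin{lemma}\label{noturn}
Consider, as $\zeta\to0$, trajectory pieces of bounded length and energy that
pass through a wall from $\omega=j-\frac12$ to $\omega=j+\frac12$. They cross
the wall within $o(1)$ of a pinhole. Their incoming and outgoing slopes
cannot converge to $\alpha$ and $-\alpha$, in either order.
\end{lemma}

\begin{proof}
By \eqref{energy}, the passage through the wall takes time $O(\zeta)$, during
which $x$ changes by $O(\sqrt\zeta)$. The trajectory crosses the middle plane
of every nearby obstacle outside that obstacle. Hence it is within $o(1)$ of
a pinhole, which we take as the origin, and it can hit only the $B_i$.

A flight between two of them lasts at least $c\zeta$, because the $z_i$ are
distinct. So $\|v-e\|\le C\eps\zeta^{-1/2}$ throughout. Thus the trajectory
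is a graph $x=X(z)$ with slopes $O(\zeta^{-1/2})$, and it hits each $B_i$ at
most once. The tangent plane at a reflection contains the sum of the two
velocities, and the obstacle has thickness $O(\eps)$. It follows that the
$x$-part of the normal covector converges in direction to $N_i$. By the law
of reflection, so does the jump of $X'$.

Suppose that the slopes converge to $\alpha$ and $-\alpha$, in this order;
the other case is the same. Write $L_\pm$ as $x=X_\pm(z)$. Let $s$ be the
maximum of $1$, $|X'|$ and $|X|/\zeta$ over $|z|\le C\zeta$, where
$C>\max|z_i|$. Then $s\zeta\to0$. Along a subsequence, the functions
$$(X-X_\pm)(\zeta z)/(s\zeta)$$
converge to piecewise linear functions $Y_\pm$. The slopes of both change
only at the points $z_i$, by the same vectors $a_iN_i$ with $a_i\ge0$. The
lines $L_\pm$ touch $B_i$ and the trajectory does not enter it, so
$N_i\cdot Y_\pm(z_i)\ge0$.

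Below all the $z_i$ the function $Y_+$ is a constant $y$. The function
$N_i\cdot Y_+$ is concave for $z\le z_i$, so
$N_i\cdot y\ge N_i\cdot Y_+(z_i)\ge0$. Since $\sum N_i=0$, we get $y=0$, and
$N_i\cdot Y_+$ vanishes for $z\le z_i$. Taking the largest $z_i$, we see that
$a_l=0$ at all the other points $z_l$. The same argument for $Y_-$, in the
opposite direction, shows that $a_l=0$ except at the smallest $z_l$. So all
$a_l$ vanish and $Y_+=0$. If $s$ stays bounded, this contradicts
$\alpha\ne-\alpha$. If $s\to\infty$, it contradicts the definition of $s$.
\end{proof}

\begin{proposition}\label{edge}
Fix a sufficiently small $\zeta$ and an obstacle in $\mathcal O$. If
trajectory pieces of lengths $T_n\to\infty$ satisfy
$\liminf\ip{e}{\vecd_n}/T_n\ge\gamma$, then they spend time $o(T_n)$ outside
visits to $L_\pm$.
\end{proposition}

\begin{proof}
Cut a piece into \emph{blocks} at the moments when $\omega$ first reaches the
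successive integers above its initial value. On each block
$\Delta\omega\le1$, so \eqref{energy} gives $T\le2+C\zeta^2E$. Thus its cost
is at least $E/2-C_0$, where $C_0=2|\alpha|^2+1$.

Call a block \emph{heavy} if $E>20C_0$. Call it \emph{calm} if it is not
among the first two or the last two, and neither it nor its neighbors are
heavy. A heavy block costs at least $E/4+4C_0$, which more than makes up for
its two neighbors. Hence the total cost of the blocks that are not calm is at
least $c$ times the sum of their number and their total length, minus a
constant.

By \eqref{energy} and Lemma~\ref{noturn}, a calm block has length $1+o(1)$
and runs from near a pinhole to near a pinhole in the next wall. These
pinholes differ by $A(\alpha',1)$ for some $\alpha'\in\alpha+\Gamma$. The
block contains one long flight, of slope $\alpha'+o(1)$, and its cost is at
least $|\alpha'|^2-|\alpha|^2-o(1)$. This is at least $c$ unless
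$\alpha'=\pm\alpha$.

A \emph{run} is a maximal string of calm blocks that all have
$\alpha'=\alpha$, or all have $\alpha'=-\alpha$. By Lemma~\ref{noturn}, two
runs are never adjacent. So the number of runs is at most the number of
blocks outside runs. The displacement $\vecd$ of a run differs from a
multiple of $k_\pm$ by a vector with coordinates $o(1)$. The vector
$e-\gamma u_\pm$ is orthogonal to $k_\pm$, and its coordinates are
$(O(1),O(\eps^2))$. Therefore the cost of the run is
$$\frac{\gamma}{\eps^2}\int\|v-u_\pm\|^2\,dt
-\frac2{\eps^2}\ip{e-\gamma u_\pm}{\vecd}
=\frac{\gamma}{\eps^2}\int\|v-u_\pm\|^2\,dt+o(1).$$
For small $\zeta$ the terms $o(1)$ are absorbed by the cost of the blocks
outside runs.

Now fix $\zeta$. The cost of the $n$-th piece is at most $o(T_n)$. By the
above estimates, the number of its runs, the time outside runs, and the
integral of $\|v-u_\pm\|^2$ over the runs are all $o(T_n)$. A full trajectory
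with velocity $u_\pm$ is a lift of $L_\pm$. So by compactness there are
$\ell$ and $\delta>0$ such that a piece of length $\ell$ with
$\int\|v-u_\pm\|^2\,dt\le\delta$ has its midpoint in a visit. All moments
except for a set of measure $o(T_n)$ are midpoints of such pieces.
\end{proof}

\begin{theorem}\label{main}
For every $m\ge3$ there are $C^\infty$ obstacles of positive curvature and
arbitrarily small diameter for which the billiard on $\T^m$ has the following
properties. There are unit vectors $u_+\ne u_-$ and $e$, with
$\ip{e}{u_+}=\ip{e}{u_-}=\gamma$, and a number $\delta>0$, such that:
\begin{enumerate}
\item[(a)] $R\cap\{\rho:\ip{e}{\rho}\ge\gamma\}=\{u_+,u_-\}$;
\item[(b)] if a trajectory has a rotation vector $\rho$ with
$\ip{e}{\rho}>\gamma-\delta$, then $\rho=u_\pm$.
\end{enumerate}
Consequently $R$ is not convex, and it contains vectors that are not limits
of rotation vectors of periodic orbits, of trajectories, or of ergodic
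measures.
\end{theorem}

\begin{proof}
Take a small $\zeta$ and the obstacle $O$ of Lemma~\ref{lines}. Perturb it by
\eqref{pert}, with $i_0$ so large that $O_\theta\in\mathcal O$, and with
$\theta$ as in Proposition~\ref{onevisit}.

Consider pieces as in Proposition~\ref{edge}. By that proposition and
Proposition~\ref{onevisit}, a single visit takes up the fraction $1-o(1)$ of
their time. By Lemma~\ref{visit}, the velocity in a visit is close to $u_\pm$
except near its ends. So $\vecd_n/T_n$ can accumulate only at $u_\pm$. Both
of these vectors belong to $R$, since $L_\pm$ are trajectories. This proves
(a).

The same argument gives $\delta>0$ such that in every sufficiently long piece
with $\ip{e}{\vecd}\ge(\gamma-\delta)T$, one visit takes nine tenths of the
time. Apply this to the initial pieces of a trajectory as in (b). The visits
obtained for lengths $T$ and $T'\in[T,2T]$ overlap, so they coincide. Hence
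one visit lasts forever, and the rotation vector is $u_\pm$. This proves (b).

By (a), no interior point of the segment from $u_+$ to $u_-$ lies in $R$. The
set $R$ is connected and contains $u_+$ and $-u_+$, so it contains vectors
with $\gamma-\delta<\ip{e}{\rho}<\gamma$. By (b), they are not limits of
rotation vectors of trajectories. Finally, the rotation vector of an ergodic
measure is that of almost every trajectory.
\end{proof}

\begin{thebibliography}{BSC2}

\bibitem[A]{A} Z. Alsheekhhussain, \emph{Rotation sets of billiards with $N$
obstacles on a torus}, arXiv:1603.03527.

\bibitem[BD]{BD} V. Baladi and M. Demers, \emph{On the measure of maximal
entropy for finite horizon Sinai billiard maps}, J. Amer. Math. Soc.
\textbf{33} (2020), 381--449.

\bibitem[BMS]{BMS} A. Blokh, M. Misiurewicz and N. Sim\'anyi, \emph{Rotation
sets of billiards with one obstacle}, Comm. Math. Phys. \textbf{266} (2006),
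239--265; arXiv:math/0508300.

\bibitem[BSC1]{BSC1} L. Bunimovich, Ya. Sinai and N. Chernov, \emph{Markov
partitions for two-dimensional hyperbolic billiards}, Russian Math. Surveys
\textbf{45}:3 (1990), 105--152.

\bibitem[BSC2]{BSC2} L. Bunimovich, Ya. Sinai and N. Chernov,
\emph{Statistical properties of two-dimensional hyperbolic billiards},
Russian Math. Surveys \textbf{46}:4 (1991), 47--106.

\bibitem[CM]{CM} N. Chernov and R. Markarian, \emph{Chaotic Billiards}, Math.
Surveys Monogr. 127, Amer. Math. Soc., 2006.

\bibitem[CD]{CD} V. Climenhaga and J. Day, \emph{Every finite horizon Sinai
billiard map has a unique measure of maximal entropy}, arXiv:2604.25881.

\bibitem[CDLZ]{CDLZ} V. Climenhaga, M. Demers, Y. Lima and H. Zhang,
\emph{Lyapunov exponents and nonadapted measures for dispersing billiards},
Comm. Math. Phys. \textbf{405} (2024), Paper No. 24.

\bibitem[CS]{CS} J. Conway and N. Sloane, \emph{Sphere Packings, Lattices and
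Groups}, 3rd ed., Springer, 1999.

\bibitem[EM]{EM} A. Eskin and C. McMullen, \emph{Mixing, counting, and
equidistribution in Lie groups}, Duke Math. J. \textbf{71} (1993), 181--209.

\bibitem[GS]{GS} L. Goswick and N. Sim\'anyi, \emph{Homotopical rotation
numbers of 2D billiards}, arXiv:math/0610350.

\bibitem[Ka]{Ka} H. Kato, \emph{Continuum-wise expansive homeomorphisms},
Canad. J. Math. \textbf{45} (1993), 576--598.

\bibitem[KH]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern
Theory of Dynamical Systems}, Cambridge Univ. Press, 1995.

\bibitem[MS]{MS} J. Marklof and A. Str\"ombergsson, \emph{The distribution of
free path lengths in the periodic Lorentz gas and related lattice point
problems}, Ann. of Math. \textbf{172} (2010), 1949--2033.

\bibitem[MZ]{MZ} M. Misiurewicz and K. Ziemian, \emph{Rotation sets and
ergodic measures for torus homeomorphisms}, Fund. Math. \textbf{137} (1991),
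45--52.

\bibitem[MoS]{MoS} C. Moxley and N. Sim\'anyi, \emph{Homotopical complexity of
a billiard flow on the 3D flat torus with two cylindrical obstacles},
arXiv:1610.04282.

\bibitem[N]{N} A. Nordmark, \emph{Non-periodic motion caused by grazing
incidence in an impact oscillator}, J. Sound Vibration \textbf{145} (1991),
279--297.

\bibitem[Z]{Z} K. Ziemian, \emph{Rotation sets for subshifts of finite type},
Fund. Math. \textbf{146} (1995), 189--201.

\end{thebibliography}

\end{document}
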